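\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Multiple Askey--Wilson polynomials from rational interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nuwacu and Van Assche that expresses the multiple Askey--Wilson polynomials as a transform of multiple little $q$-Jacobi polynomials and as an $r$-fold sum. Both sets of orthogonality conditions prescribe the zeros of the same rational function, which is therefore a product of $r$ factors. Multiplying out these factors one at a time gives the sum. The argument uses only the $q$-binomial theorem and the Askey--Wilson integral, and it also shows which multi-indices are normal.
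\end{abstract}

\section{Introduction}
In this paper we give a short proof of the main result of Nuwacu and Van Assche \cite[Thm.~3.5]{NVA}, the explicit construction of the multiple Askey--Wilson polynomials. In Section~\ref{sec:2} we attach a rational function to every polynomial. This function gives the integral against an Askey--Wilson weight as well as the sum against a little $q$-Jacobi weight, so that orthogonality conditions become zeros. In Section~\ref{sec:3} we expand the rational function with these zeros. Its coefficients yield first the multiple little $q$-Jacobi polynomials (Section~\ref{sec:3.1}) and then the multiple Askey--Wilson polynomials (Section~\ref{sec:3.2}).

\subsection{Basic hypergeometric weights}
Throughout, $0<q<1$ and $x=\cos\theta$, and all other parameters may be complex. We write $(z;q)_k=\prod_{\ell=0}^{k-1}(1-zq^\ell)$ and $(y,z;q)_k=(y;q)_k(z;q)_k$, and likewise for more arguments. Splitting $(z;q)_{n+k}$ in two ways gives
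\begin{equation} \label{swap}
 \frac{(zq^n;q)_k}{(z;q)_k}=\frac{(zq^k;q)_n}{(z;q)_n}.
\end{equation}
For $|a|,|b|,|c|,|d|<1$ the Askey--Wilson weight is
\[
 w(\theta;a,b,c,d)=\frac{(e^{2i\theta},e^{-2i\theta};q)_\infty}
 {\prod_{y\in(a,b,c,d)}(ye^{i\theta},ye^{-i\theta};q)_\infty}.
\]
It is symmetric in the four parameters, and
\begin{equation} \label{shift}
 (ae^{i\theta},ae^{-i\theta};q)_k\, w(\theta;a,b,c,d)=w(\theta;aq^k,b,c,d).
\end{equation}
The multiplier here equals $\prod_{\ell=0}^{k-1}(1-2aq^\ell x+a^2q^{2\ell})$, a polynomial in $x$ of exact degree $k$ when $a\neq0$.

We quote two classical formulas. One is the $q$-binomial theorem \cite[\S 1.3]{GR},
\begin{equation} \label{qbin}
 \sum_{\nu=0}^\infty \frac{(s;q)_\nu}{(q;q)_\nu}\,t^\nu=\frac{(st;q)_\infty}{(t;q)_\infty},\qquad |t|<1.
\end{equation}
The other is the Askey--Wilson integral \cite{AW}, \cite[\S 6.1]{GR}: for $|a|,|b|,|c|,|d|<1$,
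\begin{equation} \label{AWint}
 h(a,b,c,d):=\frac1{2\pi}\int_0^\pi w(\theta;a,b,c,d)\,d\theta
 =\frac{(abcd;q)_\infty}{(q,ab,ac,ad,bc,bd,cd;q)_\infty}\neq0.
\end{equation}

\subsection{Multiple orthogonal polynomials}
Fix a multi-index $\vec n=(n_1,\ldots,n_r)$ of nonnegative integers and put $N=n_1+\cdots+n_r$. We consider two sets of type II orthogonality conditions, each imposed for $1\le j\le r$ and $0\le\ell\le n_j-1$. The Askey--Wilson conditions on a polynomial $p$ are
\begin{equation} \label{AWorth}
 \int_{-1}^1 p(x)\,x^\ell\, w(\theta;a_j,b,c,d)\,\frac{dx}{\sqrt{1-x^2}}=0,
\end{equation}
and the little $q$-Jacobi conditions on a polynomial $f$ are
\begin{equation} \label{Jorth}
 \sum_{\nu=0}^\infty f(q^\nu)\,q^{\nu\ell}\,\frac{(s;q)_\nu}{(q;q)_\nu}\,u_j^\nu=0.
\end{equation}
The multi-index is \emph{normal} if the solutions of degree at most $N$ are the multiples of a single polynomial of exact degree $N$. For \eqref{AWorth} this is the multiple Askey--Wilson polynomial. For \eqref{Jorth}, normalized by $f(0)=1$, it is the multiple little $q$-Jacobi polynomial of the first kind, written $q_{\vec n}(x;\vec u/q,s/q|q)$ in \cite{NVA}.

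Beckermann, Coussement and Van Assche \cite{BCVA} obtained multiple Wilson polynomials by transforming Jacobi--Pi\~neiro polynomials, and \cite{NVA} develops the $q$-analogue. The proof there writes the transformation as a series of Al-Salam--Chihara polynomials and derives a Plancherel identity from their orthogonality. It then takes the Rodrigues formula of Postelmans and Van Assche \cite{PVA} for the multiple little $q$-Jacobi polynomials and converts it into an $r$-fold sum by induction. This is the only earlier proof that we know of. None of these steps is used below.

Our argument combines ideas with a longer history. For $r=1$ it is essentially the classical proof of orthogonality by means of \eqref{shift}, \eqref{AWint} and the $q$-Pfaff--Saalsch\"utz sum \cite{AW}. The Askey--Wilson moments in Proposition~\ref{prop:mom} are standard, and their relation to little $q$-Jacobi moments is noted in \cite[\S 2.2]{NVA}. Iserles and N{\o}rsett \cite[\S\S 1, 4]{IN} obtain biorthogonal polynomials by expanding a rational function with prescribed zeros whenever the quotients of consecutive moments are M\"obius functions of a parameter. Proposition~\ref{prop:int} is an instance of their principle. Mellin and $q$-Mellin transforms play a similar role for multiple orthogonal polynomials in \cite{SVA} and \cite{BDFMW}. What we add is the application of this principle to the conditions \eqref{AWorth}, together with a factor-by-factor expansion that produces the sum of \cite{NVA} directly.

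\section{A mapping from polynomials to rational functions} \label{sec:2}
For $|s|<1$ consider the rational functions
\[
 m_k(t;s)=\frac{(t;q)_k}{(st;q)_k},\qquad k=0,1,2,\ldots.
\]
They satisfy
\begin{equation} \label{m}
 m_k(1;s)=\delta_{k,0},\qquad m_{K+k}(t;s)=m_K(t;s)\,m_k(tq^K;s).
\end{equation}
Define linear maps $M_s$ and $T_{b,c,d}$ on polynomials by
\[
 M_s x^k=m_k(t;s),\qquad
 T_{b,c,d}\,x^k=\frac{(be^{i\theta},be^{-i\theta};q)_k}{(bc,bd;q)_k}.
\]
The second one is the transformation of \cite[Thm.~2.5]{NVA}. For $b\ne0$ it preserves degrees and is therefore bijective.

\subsection{Askey--Wilson and little $q$-Jacobi moments}
\begin{proposition} \label{prop:mom}
Let $f$ be a polynomial and let $a,b,c,d,s,t$ have modulus less than $1$. Then
\begin{align}
 \frac1{2\pi}\int_0^\pi (T_{b,c,d}f)(x)\,w(\theta;a,b,c,d)\,d\theta
 &=h(a,b,c,d)\,(M_{cd}f)(ab), \label{momAW}\\
 \sum_{\nu=0}^\infty f(q^\nu)\,\frac{(s;q)_\nu}{(q;q)_\nu}\,t^\nu
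 &=\frac{(st;q)_\infty}{(t;q)_\infty}\,(M_sf)(t). \label{momJ}
\end{align}
\end{proposition}

\begin{proof}
It suffices to take $f(x)=x^k$. By \eqref{shift} and \eqref{AWint} the left side of \eqref{momAW} is
\[
 \frac{h(a,bq^k,c,d)}{(bc,bd;q)_k}=h(a,b,c,d)\,\frac{(ab;q)_k}{(abcd;q)_k}.
\]
Formula \eqref{momJ} is \eqref{qbin} with $tq^k$ in place of $t$.
\end{proof}

\subsection{Interpolation and expansion}
\begin{proposition} \label{prop:int}
The map $M_s$ is injective. If $\deg f\le N$ and $M_sf$ vanishes at $N$ distinct points $t_1,\ldots,t_N$ of the open unit disk, then
\begin{equation} \label{int}
 (M_sf)(t)=f(0)\,\frac{(s;q)_N}{(st;q)_N}\prod_{\ell=1}^N\frac{t-t_\ell}{1-t_\ell}.
\end{equation}
\end{proposition}

\begin{proof}
Let $f=\sum_{k\ge K}f_kx^k$ with $f_K\neq0$. By \eqref{m}, $M_sf$ is $m_K(t;s)$ times $\sum_{k\ge0}f_{K+k}m_k(tq^K;s)$, and this sum equals $f_K$ at $t=q^{-K}$. Hence $M_sf$ is a product of two nonzero rational functions, which proves injectivity.

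For \eqref{int}, note that $(st;q)_N(M_sf)(t)$ is a polynomial of degree at most $N$. It vanishes at $t_1,\ldots,t_N$ and equals $(s;q)_Nf(0)$ at $t=1$.
\end{proof}

When the zeros are $u,uq,\ldots,uq^{n-1}$ and $f(0)=1$, the right side of \eqref{int} is
\[
 \rho_n(t;u,s)=\frac{(s;q)_n}{(st;q)_n}\prod_{\ell=0}^{n-1}\frac{t-uq^\ell}{1-uq^\ell}.
\]
Multiplication by this function acts on the $m_K$ as follows.

\begin{proposition} \label{prop:mult}
For $|s|<1$, $0<|u|<1$ and integers $n,K\ge0$,
\begin{equation} \label{mult}
 \rho_n(t;u,s)\,m_K(t;sq^n)=\sum_{k=0}^n
 \frac{(q^{-n},usq^{n+K-1};q)_k\,(uq^n;q)_K}{(q;q)_k\,(u;q)_{K+k}}\,q^{k-nK}\,m_{K+k}(t;s).
\end{equation}
\end{proposition}

\begin{proof}
For $K=0$ the claim is the $q$-Pfaff--Saalsch\"utz sum \cite[\S 1.7]{GR},
\begin{equation} \label{PS}
 \rho_n(t;u,s)=\sum_{k=0}^n\frac{(q^{-n};q)_k}{(q;q)_k}\,q^k\,\frac{(usq^{n-1};q)_k}{(u;q)_k}\,m_k(t;s),
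\end{equation}
which we can prove on the spot. By Proposition~\ref{prop:int} it is enough that the sum vanishes at $t=uq^\ell$ for $0\le\ell<n$. At such a point \eqref{swap} gives
\[
 \frac{(usq^{n-1};q)_k}{(u;q)_k}\,m_k(uq^\ell;s)
 =\frac{(uq^k;q)_\ell}{(u;q)_\ell}\,\frac{(usq^{\ell+k};q)_{n-1-\ell}}{(usq^\ell;q)_{n-1-\ell}},
\]
a polynomial in $q^k$ of degree less than $n$. The sum is then zero, because $\sum_k (q^{-n};q)_k\,q^{k\nu}/(q;q)_k=0$ for $1\le\nu\le n$ by \eqref{qbin}.

For general $K$, replace $(t,u)$ by $(tq^K,uq^K)$ in \eqref{PS} and multiply by $m_K(t;s)$. By \eqref{swap} on the left and \eqref{m} on the right, the result is
\[
 q^{nK}\frac{(u;q)_K}{(uq^n;q)_K}\,\rho_n(t;u,s)\,m_K(t;sq^n)
 =\sum_{k=0}^n\frac{(q^{-n},usq^{n+K-1};q)_k}{(q,uq^K;q)_k}\,q^k\,m_{K+k}(t;s).
\]
Dividing by the constant on the left gives \eqref{mult}.
\end{proof}

\section{Multiple basic hypergeometric polynomials} \label{sec:3}
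For $\vec n$ and a summation index $\vec k=(k_1,\ldots,k_r)$ we use the partial sums
\[
 N_j=n_1+\cdots+n_j,\qquad K_j=k_j+\cdots+k_r,\qquad N_0=K_{r+1}=0,
\]
so that $N_r=N$ and $K_1=|\vec k|$.

\subsection{Multiple little $q$-Jacobi polynomials} \label{sec:3.1}
\begin{theorem} \label{thm:J}
Let $|s|<1$ and $0<|u_j|<1$, and suppose that the $N$ numbers $u_jq^\ell$ $(1\le j\le r$, $0\le\ell<n_j)$ are distinct. Then $\vec n$ is normal for \eqref{Jorth}, and $q_{\vec n}(x;\vec u/q,s/q|q)$ equals
\begin{equation} \label{Jsum}
 F(x)=\sum_{k_1=0}^{n_1}\cdots\sum_{k_r=0}^{n_r}x^{|\vec k|}\prod_{j=1}^r
 \frac{(q^{-n_j},u_jsq^{N_j+K_{j+1}-1};q)_{k_j}\,(u_jq^{n_j};q)_{K_{j+1}}}
 {(q;q)_{k_j}\,(u_j;q)_{K_j}}\,q^{k_j-n_jK_{j+1}}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{momJ}, the conditions \eqref{Jorth} say that
\begin{equation} \label{zeros}
 (M_sf)(u_jq^\ell)=0,\qquad 1\le j\le r,\quad 0\le\ell<n_j.
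\end{equation}
Put $s_j=sq^{N_{j-1}}$ and $R_j(t)=\rho_{n_j}(t;u_j,s_j)$, so that
\begin{equation} \label{prod}
 R_1(t)\cdots R_r(t)=\frac{(s;q)_N}{(st;q)_N}\prod_{j=1}^r\prod_{\ell=0}^{n_j-1}\frac{t-u_jq^\ell}{1-u_jq^\ell}.
\end{equation}
If $\gamma_j$ denotes the $j$th factor of the product in \eqref{Jsum}, then \eqref{mult} reads
\[
 R_j(t)\,m_{K_{j+1}}(t;s_{j+1})=\sum_{k_j=0}^{n_j}\gamma_j\,m_{K_j}(t;s_j).
\]
Start from $1=m_0(t;s_{r+1})$ and multiply by $R_r,R_{r-1},\ldots,R_1$ in turn. This gives
\[
 R_1\cdots R_r=\sum_{\vec k}\gamma_1\cdots\gamma_r\,m_{|\vec k|}(t;s)=M_sF.
\]
Hence $F$ satisfies \eqref{zeros}. Any solution $f$ of degree at most $N$ has $M_sf=f(0)M_sF$ by \eqref{int} and \eqref{prod}, and so $f=f(0)F$ by injectivity. Finally, $F(0)=1$, and $F$ has exact degree $N$ because the only term of that degree, $\vec k=\vec n$, has no vanishing factor.
\end{proof}

\subsection{Multiple Askey--Wilson polynomials} \label{sec:3.2}
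We can now prove the theorem of Nuwacu and Van Assche. Their hypothesis is $a_j=q^{\alpha_j}$ with $\alpha_i-\alpha_j\notin\mathbb Z$ for $i\neq j$, which implies the distinctness condition below for every $\vec n$.

\begin{theorem} \label{thm:AW}
Let $a_1,\ldots,a_r,b,c,d$ have modulus less than $1$, with $a_1,\ldots,a_r,b$ nonzero. Suppose that the $N$ numbers $a_jq^\ell$ $(1\le j\le r$, $0\le\ell<n_j)$ are distinct. Then $\vec n$ is normal for \eqref{AWorth}, and the multiple Askey--Wilson polynomial is
\[
 p_{\vec n}(x;\vec a,b,c,d|q)=T_{b,c,d}\,q_{\vec n}\Bigl(x;\frac bq\,\vec a,\frac{cd}q\,\Big|\,q\Bigr).
\]
Explicitly,
\begin{multline} \label{AWsum}
 p_{\vec n}(x;\vec a,b,c,d|q)=\sum_{k_1=0}^{n_1}\cdots\sum_{k_r=0}^{n_r}
 \frac{(be^{i\theta},be^{-i\theta};q)_{|\vec k|}}{(bc,bd;q)_{|\vec k|}}\\
 \times\prod_{j=1}^r
 \frac{(q^{-n_j},a_jbcdq^{N_j+K_{j+1}-1};q)_{k_j}\,(a_jbq^{n_j};q)_{K_{j+1}}}
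 {(q;q)_{k_j}\,(a_jb;q)_{K_j}}\,q^{k_j-n_jK_{j+1}}.
\end{multline}
\end{theorem}

\begin{proof}
In \eqref{AWorth} we may replace the powers $x^\ell$, $\ell<n_j$, by the polynomials $(a_je^{i\theta},a_je^{-i\theta};q)_\ell$, which span the same space. By \eqref{shift} the conditions become
\[
 \int_0^\pi p(x)\,w(\theta;a_jq^\ell,b,c,d)\,d\theta=0,\qquad 1\le j\le r,\quad 0\le\ell<n_j.
\]
Write $p=T_{b,c,d}f$, where $\deg f=\deg p$. By \eqref{momAW} these conditions are exactly \eqref{zeros} with $u_j=a_jb$ and $s=cd$. Theorem~\ref{thm:J} now gives all the assertions.
\end{proof}

To obtain the sum in the form printed in \cite[Thm.~3.5]{NVA}, write
\[
 (a_jbcdq^{N_j+K_{j+1}-1};q)_{k_j}=\frac{(a_jbcdq^{N_j-1};q)_{K_j}}{(a_jbcdq^{N_j-1};q)_{K_{j+1}}};
\]
the subscript $k$ in the last factor there stands for $|\vec k|$. The values $d=0$ and $c=d=0$ are allowed throughout, so the proof also covers the multiple continuous dual $q$-Hahn and multiple Al-Salam--Chihara polynomials of \cite[Thms.~3.3 and 3.4]{NVA}.

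\section{Concluding remarks}
The proof gives more than the vanishing of the integrals. By \eqref{momAW} and \eqref{prod}, for every $|a|<1$,
\[
 \frac1{2\pi}\int_0^\pi p_{\vec n}(x)\,w(\theta;a,b,c,d)\,d\theta
 =h(a,b,c,d)\,\frac{(cd;q)_N}{(abcd;q)_N}\prod_{j=1}^r\prod_{\ell=0}^{n_j-1}\frac{b(a-a_jq^\ell)}{1-a_jbq^\ell}.
\]

The distinctness condition in Theorem~\ref{thm:AW} is also necessary for normality. If two of the numbers $a_jq^\ell$ coincide, then at most $N-1$ conditions remain on a space of dimension $N+1$. The assumption $b\ne0$ is tacit in \cite{NVA} and cannot be dropped. For $b=0$ and $N\ge1$ the sum \eqref{AWsum} vanishes identically, as one sees by summing first over $k_j$ for the smallest $j$ with $n_j\ge1$.

Finally, even the evaluation \eqref{AWint} can be avoided. We used only $h\neq0$ and the recurrence
\begin{equation} \label{rec}
 (1-abcd)\,h(a,bq,c,d)=(1-ab)(1-bc)(1-bd)\,h(a,b,c,d),
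\end{equation}
which has a short proof of a well-known type (compare \cite{KM}). With $y$ running over $a,b,c,d$, let
\[
 G(z)=\frac{(qz^2,z^{-2};q)_\infty}{z\prod_y(yqz,y/z;q)_\infty}.
\]
This function is holomorphic on $1\le|z|\le1/q$ and satisfies $G(z/q)=-G(1/z)$. By Cauchy's theorem, $G(z)+G(1/z)$ has mean zero on the unit circle. For $z=e^{i\theta}$ we have $G(z)=w(\theta;a,b,c,d)\prod_y(1-yz)/(z-z^3)$, and hence
\[
 b\,\frac{G(z)+G(1/z)}{w(\theta;a,b,c,d)}=(1-ab)(1-bc)(1-bd)-(1-abcd)(1-2bx+b^2).
\]
Multiplying by $w$ and integrating gives \eqref{rec}. If $h(a,b,c,d)$ were zero, then \eqref{rec} and symmetry would give $h(aq^k,bq^k,cq^k,dq^k)=0$ for all $k$, whereas the limit $h(0,0,0,0)$ is positive.

\end{document}
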